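# The covariance spectrum of permutation pattern counts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many rank tests of independence are linear combinations of the frequencies of the $k!$ patterns of length $k$. Even-Zohar (2020) showed that under independence these frequencies split into components of order $n^{-r/2}$, $0\le r<k$. For $k\le 6$ he found matrix elements of the symmetric group that diagonalize the normalized limiting covariance, and the general case remained open. We obtain such a diagonalization for every $k$, with a product formula for all eigenvalues. The starting point is a tensor factorization of Hoeffding kernels, observed by Baringhaus and Grübel (2026) for five tests based on patterns of length four. We extend it to all lengths and all ranks of degeneracy, and we compute the spectrum of the factor. We also determine the joint limiting null distribution, the exact covariances at every sample size, and the optimal deflection of pattern statistics under local alternatives.

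## 1. Introduction

Rank correlations are among the oldest devices for detecting dependence. Kendall's tau, Spearman's rho, Hoeffding's $D$ and the sign covariance of Bergsma and Dassios [2] can all be computed by counting small configurations in a scatter plot. To calibrate or combine such statistics one needs their joint fluctuations under independence. In Discrete Mathematics the same question is studied as that of the pattern profile of a uniform random permutation.

Baringhaus and Grübel [1] recently analyzed the consistent tests that arise from sums of patterns of length four. These are degenerate $U$-statistics, and in five cases the reduced kernel is a function of the first coordinates times a function of the second coordinates. The spectral analysis can then be carried out one coordinate at a time. We show that this is an instance of a general factorization, and we use it to find the principal components of the whole pattern profile.

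To fix notation, let $Z_i=(X_i,Y_i)$, $i\in\mathbb N$, be independent and uniformly distributed on the unit square. For $x\in[0,1]^n$ without ties, let $\operatorname{rk}(x)\in\mathbb S_n$ map $i$ to the rank of $x_i$. Then
$$\Pi_n=\operatorname{rk}(Y_1,\dots,Y_n)\circ\operatorname{rk}(X_1,\dots,X_n)^{-1}$$
is uniform on $\mathbb S_n$. For $\pi\in\mathbb S_n$ and a $k$-subset $A$ of $[n]$, let $\pi_A\in\mathbb S_k$ be the pattern of $\pi$ on $A$. A coefficient function $e:\mathbb S_k\to\mathbb R$ defines the linear pattern statistic
$$L_e(\pi)=\binom nk^{-1}\sum_{\#A=k}e(\pi_A).$$

Janson, Nakamura and Zeilberger [10] proved that the profile is asymptotically normal at scale $n^{-1/2}$, with a covariance matrix of rank only $(k-1)^2$; see [16] for a recent use of this block. Even-Zohar [5] described the remaining directions. Let $\mathcal V_r$ be the span of the matrix elements of the irreducible representations $\lambda\vdash k$ with $\lambda_1=k-r$. He showed that the statistics from $\mathcal V_r$ have order $n^{-r/2}$, and that different values of $r$ give asymptotically uncorrelated statistics. For $k\le6$ he found, by computation, bases of the representations whose matrix elements diagonalize the entire normalized limiting covariance. Whether such bases exist for all $k$ was left open, and we know of no later solution.

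We prove that they exist, and we identify the spectrum (Theorem 5). Let $\nu=(\lambda_2,\lambda_3,\dots)$, and let $f_\lambda$ be the dimension of the representation $\lambda$. The eigenvalues on $\mathcal V_r$ are
$$\frac{k!^3\,f_\nu}{r!\,f_\lambda\,N(\lambda,\mu)\,N(\lambda,\mu')},\qquad N(\lambda,\mu):=(\lambda_1+|\mu|)!\prod_{\square\in\lambda/\mu}\bigl(\lambda_1-c(\square)\bigr).\tag{1}$$
Here $\lambda/\mu$ and $\lambda/\mu'$ are horizontal strips and $c(\square)$ is the content of a box. The multiplicities, which may be zero, are given in Theorem 5.

The same bases work for finite $n$. Theorem 7 gives the Fourier expansion on $\mathbb S_n$ of every linear pattern statistic, and hence all covariances. In particular, within each representation the covariance matrix is exactly diagonal for every $n$.

The closest earlier work besides [5] is that of Even-Zohar, Lakrec and Tessler [6] on subword counts in random words. They brought the word operators of Dieker and Saliola [3] to covariance problems, and their two-sample theorem corresponds to the two-row case of Proposition 4 below. The bases that we use are the eigenbases of the random-to-random shuffle constructed in [3]. For the increasing pattern, the Fourier transform of the count was studied in [15] and diagonalized in [3, 11]. Our norm computation uses Capelli determinants in the way familiar from Gelfand–Tsetlin theory [13].

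Section 2 provides the background. Sections 3 and 4 treat the limit and the finite sample case, and Section 5 deals with local alternatives. Section 6 contains examples and an extension to several samples.

## 2. Notation and background

We draw on three areas. The standard representation theory can be found in [7]. All irreducible representations below are real and absolutely irreducible, so Schur's lemma applies in its usual form.

### 2.1. Partitions

The content $c(\square)$ of a box is its column index minus its row index. We write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, possibly empty. With $\mu_0=\infty$, put
$$\mathcal P(\mu):=\{\lambda:\mu\prec\lambda\}=\{\lambda:\ \mu_j\le\lambda_j\le\mu_{j-1}\text{ for all }j\ge1\}.$$
This is a product of intervals. If $\lambda\subset\Lambda$ both belong to it, then $\lambda\prec\Lambda$. For such a pair let
$$R_{\lambda,\mu}(z):=(z+|\mu|+1)\prod_{j\ge1}\frac{z-\mu_j+j}{z-\lambda_j+j},\qquad R_\mu(\Lambda/\lambda):=\prod_{\square\in\Lambda/\lambda}R_{\lambda,\mu}(c(\square)).\tag{2}$$
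A box of $\Lambda/\lambda$ in row $i$ has a content $c\ge-|\mu|$ with $\lambda_i-i<c<\mu_{i-1}-(i-1)$. Hence $R_\mu(\Lambda/\lambda)$ is well defined and positive.

Define integers $m_\mu$ recursively by
$$f_\lambda=\sum_{\mu\prec\lambda}m_\mu .\tag{3}$$
They are known to count the desarrangement tableaux of shape $\mu$; see [3, 15].

### 2.2. Words

Let $\mathcal W_k=(\mathbb R^d)^{\otimes k}$, with the words of length $k$ in the letters $1,\dots,d$ as an orthonormal basis, and let $\mathcal W=\bigoplus_k\mathcal W_k$. Sums over partitions in this setting are restricted to at most $d$ rows.

For $\sigma\in\mathbb S_k$, the operator $\rho(\sigma)$ moves the letter in position $i$ to position $\sigma(i)$. The operator $E_{ab}$ maps a word to the sum of all words obtained by replacing one letter $b$ by $a$. The $E_{ab}$ define an action of $\mathfrak{gl}_d$ that commutes with $\rho$.

A word has weight $\lambda$ if each letter $a$ occurs $\lambda_a$ times. Let $H_\lambda$ be the space of vectors of weight $\lambda$ that are annihilated by all $E_{ab}$ with $a<b$. It is the irreducible $\mathbb S_k$-module of type $\lambda$. Schur–Weyl duality gives an isometric identification
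$$\mathcal W_k=\bigoplus_{\lambda\vdash k}H_\lambda\otimes V_\lambda .$$
Here $V_\lambda$ is the irreducible $\mathfrak{gl}_d$-module with unit highest weight vector $\xi_\lambda$, and $v\in H_\lambda$ corresponds to $v\otimes\xi_\lambda$. We write $P_\lambda$ for the projection onto the summand of type $\lambda$.

For $v,w\in H_\lambda$ and $v',w'\in H_{\lambda'}$ we have the Schur relations
$$\frac1{k!}\sum_{\sigma\in\mathbb S_k}\langle\rho(\sigma)v,w\rangle\langle\rho(\sigma)v',w'\rangle=\frac{\delta_{\lambda\lambda'}}{f_\lambda}\langle v,v'\rangle\langle w,w'\rangle.\tag{4}$$
Pieri's rule states that $V_\lambda\otimes\operatorname{Sym}^M\mathbb R^d$ is the sum of the $V_\Lambda$ with $\lambda\prec\Lambda$ and $|\Lambda|=k+M$, each taken once. The same rule describes the module induced from $H_\lambda\otimes\text{triv}$ on $\mathbb S_k\times\mathbb S_M$.

Let $S_a$ map a word to the sum of all insertions of the letter $a$. Its adjoint $D_a$ gives the sum of all deletions of one letter $a$. On $\mathcal W_k$ we have, as in [3],
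$$[S_a,S_b]=0,\qquad[E_{ab},S_{a'}]=\delta_{ba'}S_a,\qquad[D_b,S_a]=E_{ab}+(k+1)\delta_{ab}.\tag{5}$$
To see the last relation, consider $D_bS_a$. Deleting the inserted letter contributes $(k+1)\delta_{ab}$. If an original letter $b$ is deleted, its two neighboring gaps merge. Compared with $S_aD_b$ this leaves one extra word, in which that $b$ is replaced by $a$.

Now put $E_{a0}:=S_a$, $E_{0a}:=-D_a$, and $E_{00}:=-(k+1)$ on $\mathcal W_k$. By (5) and its adjoint,
$$[E_{ab},E_{a'b'}]=\delta_{ba'}E_{ab'}-\delta_{ab'}E_{a'b}\qquad\text{for all }a,b,a',b'\in\{0,\dots,d\}.\tag{6}$$
Thus $\mathcal W$ is a $\mathfrak{gl}_{d+1}$-module. For index sequences $I,J$ of length $m$, the Capelli minor is
$$C^I_J(z):=\sum_{\tau\in\mathbb S_m}\operatorname{sgn}(\tau)\prod_{t=1}^m\bigl(E_{i_{\tau(t)}j_t}-(z+t)\,\delta_{i_{\tau(t)}j_t}\bigr),$$
with the factors ordered from left to right. We use two classical consequences of (6); see [13, Sections 1.6 and 7.1]. The minor is alternating in $I$ and in $J$, and $C^I_I(z)$ commutes with $E_{ab}$ whenever $a$ and $b$ occur in $I$.

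### 2.3. $U$-statistics

The statistic $L_e(\Pi_n)$ is a $U$-statistic with the bounded symmetric kernel $h(Z_1,\dots,Z_k)=e(\Pi_k)$. Put $h_j=E[h\mid Z_1,\dots,Z_j]$. For two such statistics, Hoeffding's formula [8] reads
$$E\,U_nU_n'=\sum_{j=0}^k\frac{\binom kj\binom{n-k}{k-j}}{\binom nk}\,E\,h_jh_j',\tag{7}$$
and the $j$th weight is asymptotic to $j!\binom kj^2n^{-j}$. If $r\geq 1$ and $h_j=0$ for all $j<r$, then
$$n^{r/2}U_n\to_{\rm d}\binom kr I_r(h_r).\tag{8}$$
Here $I_r$ is the $r$-fold Wiener–Itô integral with respect to white noise on the unit square, with $E\,I_r(g)^2=r!\,\|g\|^2$ for symmetric $g$. The convergence holds jointly for finitely many kernels, also with different values of $r$; see [4] and [9, Chapter 11].

## 3. Limiting null distributions

The argument has three steps. Proposition 1 factorizes the first non-vanishing kernel of a matrix element. Lemma 2 and Propositions 3 and 4 give the spectral decomposition of the factor. Theorem 5 then combines the two coordinates. Throughout, $\lambda=(\ell,\nu)\vdash k$ with $\ell=\lambda_1$ and $r=|\nu|=k-\ell$, and $d$ exceeds the number of rows of $\lambda$.

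We first define the factor. Let $v$ have weight $\lambda$, let $x\in[0,1]^r$, and let $\omega$ be a word of length $r$ without the letter 1. Give $x_i$ the letter $\omega_i$, add $\ell$ independent uniform points with the letter 1, and read the letters from left to right. With $\Omega$ the resulting random word, define $\varphi_v(x)\in\mathcal W_r$ by
$$\varphi_v(x):=\sum_\omega E\langle v,\Omega\rangle\;\omega .$$
For $\mathbf i=(i_0,\dots,i_r)$ write $\omega[\mathbf i]=1^{i_0}\omega_11^{i_1}\cdots\omega_r1^{i_r}$. If $x_1<\dots<x_r$ has spacings $s_0,\dots,s_r$, then
$$\langle\varphi_v(x),\omega\rangle=\ell!\sum_{|\mathbf i|=\ell}\langle v,\omega[\mathbf i]\rangle\prod_{t=0}^r\frac{s_t^{i_t}}{i_t!}.\tag{9}$$

Let $H'_\nu$ be the copy of $H_\nu$ in the letters $2,\dots,d$. Call $\psi:[0,1]^r\to H'_\nu$ *equivariant* if $\psi(x\circ\alpha)=\rho(\alpha)^{-1}\psi(x)$ for all $\alpha\in\mathbb S_r$. Let $\mathbb E_\nu$ be the Hilbert space of square integrable equivariant functions that integrate to zero in each variable, with inner product $\langle\!\langle\psi,\psi'\rangle\!\rangle=\int\langle\psi(x),\psi'(x)\rangle\,dx$.

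**Proposition 1.** *Let $v,w\in H_\lambda$ and $e(\sigma)=\langle\rho(\sigma)v,w\rangle$. Then $\varphi_v,\varphi_w\in\mathbb E_\nu$. The kernel of $L_e$ satisfies $h_j=0$ for $j<r$, and*
$$h_r\bigl((x_1,y_1),\dots,(x_r,y_r)\bigr)=\binom kr\frac{f_\nu}{f_\lambda}\,\langle\varphi_v(x),\varphi_w(y)\rangle .$$

*Proof.* For $x\in[0,1]^k$ let $F_v(x)=\rho(\operatorname{rk}(x))^{-1}v$, and let $F_{v,j}$ be its integral over the last $k-j$ variables. The kernel is $h=\langle F_v(x),F_w(y)\rangle$. As the two coordinates are independent,
$$h_j=\langle F_{v,j}(x),F_{w,j}(y)\rangle .$$
We have $F_v(x\circ\alpha)=\rho(\alpha)^{-1}F_v(x)$ for $\alpha\in\mathbb S_k$. So the values of $F_{v,j}$ are fixed by all permutations of the last $k-j$ positions.

By Pieri's rule and Frobenius reciprocity, these fixed vectors in $H_\lambda$ form an $\mathbb S_j$-module with one irreducible summand for each $\eta\vdash j$ with $\eta\prec\lambda$. For $j<r$ there is no such $\eta$, so $F_{v,j}=0$. For $j=r$ the only one is $\nu$. Let $G\subset H_\lambda$ be the corresponding fixed space, which is irreducible of dimension $f_\nu$.

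Let $Q$ map a word $\omega1^\ell$ to $\omega$, and all other words to 0. Then $\varphi_v=QF_{v,r}$. The map $Q$ commutes with $\mathbb S_r$ and with the $E_{ab}$, $a,b\ge2$. Together with $F_{v,r-1}=0$ this shows that $\varphi_v\in\mathbb E_\nu$.

By Schur's lemma, $\langle Qz,Qz'\rangle=c_0\langle z,z'\rangle$ on $G$ for some constant $c_0$. Since $Q$ is unchanged by permutations of the last $\ell$ positions, it vanishes on the orthogonal complement of $G$ in $H_\lambda$. Hence $\sum_i\|Qz_i\|^2=c_0f_\nu$ for every orthonormal basis $(z_i)$ of $H_\lambda$.

As $H_\lambda$ is $\rho$-invariant, we get the same value if the letters 1 are required to occupy any other set of $\ell$ positions. Summing over the $\binom kr$ sets gives $\binom kr c_0f_\nu=\sum_i\|z_i\|^2=f_\lambda$. The formula for $h_r$ follows. ∎

Let $\psi_1,\psi_2\in\mathbb E_\nu$ and $\psi_3,\psi_4\in\mathbb E_{\nu'}$, where $\nu,\nu'\vdash r$. Replacing $x$ by $x\circ\alpha$, averaging over $\alpha$ and using (4), we obtain
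$$\iint\langle\psi_1(x),\psi_2(y)\rangle\langle\psi_3(x),\psi_4(y)\rangle\,dx\,dy=\frac{\delta_{\nu\nu'}}{f_\nu}\langle\!\langle\psi_1,\psi_3\rangle\!\rangle\langle\!\langle\psi_2,\psi_4\rangle\!\rangle.\tag{10}$$
On each representation the limiting covariance is therefore a multiple of the tensor square of the form $\langle\!\langle\varphi_v,\varphi_{v'}\rangle\!\rangle$. It remains to diagonalize this form.

The space $\mathcal K=\bigcap_a\ker D_a$ is $\mathfrak{gl}_d$-invariant. Hence $\mathcal K=\bigoplus_\mu K_\mu\otimes V_\mu$ with $K_\mu=H_\mu\cap\mathcal K$. Choose an orthonormal basis $\mathcal U_\mu$ of each $K_\mu$, and for $u\in\mathcal U_\mu$ put
$$\mathcal M_u:=\mathbb R[S_1,\dots,S_d]\,(u\otimes V_\mu).$$
The decomposition of $H_\lambda$ in the next lemma is due to Dieker and Saliola [3]. We give a proof because we need the invariance of the spaces $\mathcal M_u$.

**Lemma 2.** *The space $\mathcal W$ is the orthogonal sum of the $\mathcal M_u$, and each $\mathcal M_u$ is $\mathfrak{gl}_{d+1}$-invariant. For $u\in\mathcal U_\mu$ there are unit vectors $v_{\lambda,u}\in H_\lambda$, unique up to sign, such that*
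$$\mathcal M_u=\bigoplus_{\lambda\in\mathcal P(\mu)}v_{\lambda,u}\otimes V_\lambda .$$
*Consequently $\{v_{\lambda,u}:\mu\prec\lambda,\ u\in\mathcal U_\mu\}$ is an orthonormal basis of $H_\lambda$, and $\#\mathcal U_\mu=m_\mu$.*

*Proof.* The orthogonal complement of $\mathcal K$ is $\sum_aS_a\mathcal W$. By induction on the length, the $\mathfrak{gl}_d$-equivariant map
$$\mathbb R[S_1,\dots,S_d]\otimes\mathcal K\to\mathcal W$$
is onto.

By Radford's theorem [14], $\mathcal W$ with the shuffle product is the polynomial algebra freely generated by the Lyndon words. The letters are Lyndon words, and $S_a$ is multiplication by $a$. So $\mathcal W\cong\mathbb R[S_1,\dots,S_d]\otimes\mathcal A$ as graded spaces, where $\mathcal A\cong\mathcal W/\sum_aS_a\mathcal W\cong\mathcal K$. Comparing dimensions in each degree shows that the map is bijective. Thus $\mathcal M_u\cong\operatorname{Sym}(\mathbb R^d)\otimes V_\mu$, and Pieri's rule gives the stated form.

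Invariance follows from (6), by moving the operators $E_{ab}$ and $D_a$ to the right.

For orthogonality let $u\ne u'$, $x\in u\otimes V_\mu$ and $y\in\mathcal M_{u'}$. Then
$$\langle S_{a_1}\cdots S_{a_j}x,y\rangle=\langle x,D_{a_j}\cdots D_{a_1}y\rangle.$$
This vanishes, because $\mathcal M_{u'}\subset u'\otimes V_{\mu'}+\sum_aS_a\mathcal W$ is orthogonal to $x$. Finally, the numbers $\#\mathcal U_\mu$ satisfy (3). ∎

Enlarging the alphabet does not change $H_\lambda$, $K_\mu$ or $v_{\lambda,u}$. By (5), $S_1$ maps $H_{(\ell,\nu)}$ into $H_{(\ell+1,\nu)}$, and it is injective by the proof above. We choose the signs so that $S_1v_{(\ell,\nu),u}$ is a positive multiple of $v_{(\ell+1,\nu),u}$.

For $\lambda\prec\Lambda$ with $|\Lambda|=|\lambda|+M$, fix an equivariant map $J_{\Lambda,\lambda}:V_\lambda\otimes\operatorname{Sym}^M\mathbb R^d\to V_\Lambda$ that is isometric on the summand of type $\Lambda$. Write $S_p=\sum_ap_aS_a$ for $p\in\mathbb R^d$. Pieri's rule is multiplicity free, so for $\lambda\subset\Lambda$ in $\mathcal P(\mu)$ there is a real number $\beta_u(\Lambda,\lambda)$ with
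$$P_\Lambda S_p^M(v_{\lambda,u}\otimes\xi)=\beta_u(\Lambda,\lambda)\;v_{\Lambda,u}\otimes J_{\Lambda,\lambda}(\xi\otimes p^{\otimes M})\tag{11}$$
for all $\xi\in V_\lambda$ and $p\in\mathbb R^d$. For all other $\Lambda$ the left side vanishes. The next result is the main computation of the paper.

**Proposition 3.** *For $u\in\mathcal U_\mu$ and $\lambda\subset\Lambda$ in $\mathcal P(\mu)$,*
$$\beta_u(\Lambda,\lambda)^2=M!\,R_\mu(\Lambda/\lambda).$$

*Proof.* Let $C(z)=C^{1\dots d}_{1\dots d}(z)$ and $\tilde C(z)=C^{01\dots d}_{01\dots d}(z)$. Apply $C(z)$ to a highest weight vector and read the factors from the right. Only $\tau=\mathrm{id}$ contributes. By centrality, $C(z)$ therefore acts on all vectors of type $\eta$ as the scalar
$$\chi_\eta(z):=\prod_{j=1}^d(\eta_j-j-z).$$
In particular, $C(z)$ is self-adjoint for real $z$. Similarly, $E_{ab}u=0$ for $0\le a<b$, and $u$ generates $\mathcal M_u$. So $\tilde C(z)$ acts on $\mathcal M_u$ as $-(z+|\mu|+2)\chi_\mu(z+1)$.

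By (6), $[E_{0a},C(z)]$ is the minor $C(z)$ with row index $a$ replaced by 0. By alternation, $\tilde C(z)=C^{1\dots d0}_{1\dots d0}(z)$. Expanding along the last column gives
$$\tilde C(z)=C(z)(E_{00}-z-d-1)+\sum_{a=1}^d[D_a,C(z)]\,S_a.\tag{12}$$
Likewise, $[C(z),S_a]$ is the minor $C(z)$ with column index $a$ replaced by 0. Its commutator with $S_a$ is zero. Its commutator with $S_b$, $b\neq a$, is a minor with two equal column indices, and so is also zero. Therefore
$$C(z)S_p^M=S_p^MC(z)+M\,[C(z),S_p]\,S_p^{M-1}.\tag{13}$$

We use induction on $M$, the case $M=0$ being clear. Let $\Lambda^{(j)}$ be $\Lambda$ with $\Lambda_j$ decreased by 1, and put $P_{\Lambda^{(j)}}=0$ if this is not a partition. Choose $i$ with $\Lambda_i>\lambda_i$. Then $\Lambda^-:=\Lambda^{(i)}$ lies in $\mathcal P(\mu)$ and contains $\lambda$. The removed box has content $c:=\Lambda_i-i$.

First let $y\in\mathcal M_u$ have type $\Lambda^-$. The types in $S_ay$ arise from $\Lambda^-$ by adding one box. The polynomial $\chi_\eta$ vanishes at $c-1$ for $\eta=\Lambda^-$ and for each of these types except $\Lambda$. Evaluating $\langle\tilde C(c-1)y,y\rangle$ by (12), we find
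$$\sum_a\|P_\Lambda S_ay\|^2=\vartheta\,\|y\|^2,\qquad\vartheta:=-\frac{(c+|\mu|+1)\,\chi_\mu(c)}{\chi_\Lambda(c-1)}.\tag{14}$$
The denominator is non-zero because $\Lambda^-$ is a partition.

Next apply (13), with $z=c$, to $x\in v_{\lambda,u}\otimes V_\lambda$, and project with $P_\Lambda$. We have $\chi_\Lambda(c)=0$, and $\chi_{\Lambda^{(j)}}(c)=0$ for $j\ne i$. Also $\chi_\lambda(c)\ne0$, by the inequalities after (2). Hence
$$P_\Lambda S_p^Mx=\kappa\,P_\Lambda S_pP_{\Lambda^-}S_p^{M-1}x,\qquad\kappa:=\frac{M\,\chi_{\Lambda^-}(c)}{\chi_\lambda(c)}.\tag{15}$$

To combine (14) and (15), define linear maps on $(v_{\lambda,u}\otimes V_\lambda)\otimes\mathcal W_M$ by
$$\Phi(x\otimes a_1\cdots a_M)=P_\Lambda S_{a_1}\cdots S_{a_M}x,\qquad\Psi_j(x\otimes a_1\cdots a_M)=P_\Lambda S_{a_1}P_{\Lambda^{(j)}}S_{a_2}\cdots S_{a_M}x .$$
Then $\Phi=\sum_j\Psi_j$. The operator $\sum_aD_aP_\Lambda S_a$ commutes with $\mathfrak{gl}_d$ and so preserves types. This makes the $\Psi_j$ mutually orthogonal in the Hilbert–Schmidt inner product.

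By (15), $\Phi$ agrees with $\kappa\Psi_i$ on tensors that are symmetric in the $M$ letters. On their orthogonal complement $\Phi$ vanishes, since the $S_a$ commute. Thus
$$\|\Phi\|^2=\kappa\langle\Phi,\Psi_i\rangle=\kappa\|\Psi_i\|^2 .$$
By (11) and (14), this means that
$$\beta_u(\Lambda,\lambda)^2\dim V_\Lambda=\kappa\,\vartheta\;\beta_u(\Lambda^-,\lambda)^2\dim V_{\Lambda^-}.$$
Weyl's dimension formula gives
$$\frac{\dim V_\Lambda}{\dim V_{\Lambda^-}}=\prod_{j\ne i}\frac{\Lambda_j-j-c}{\Lambda_j-j-c+1}=-\frac{\chi_{\Lambda^-}(c)}{\chi_\Lambda(c-1)} .$$
Since $R_{\lambda,\mu}(c)=(c+|\mu|+1)\chi_\mu(c)/\chi_\lambda(c)$, we conclude that
$$\beta_u(\Lambda,\lambda)^2=M\,R_{\lambda,\mu}(c)\,\beta_u(\Lambda^-,\lambda)^2 .$$
This completes the induction. ∎

We can now read off the spectrum of the factor. Recall $N(\lambda,\mu)$ from (1).

**Proposition 4.** *For $v=v_{\lambda,u}$ with $u\in\mathcal U_\mu$, and $v'=v_{\lambda,u'}$,*
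$$\langle\!\langle\varphi_v,\varphi_{v'}\rangle\!\rangle=\delta_{uu'}\,\frac{r!\,\ell!^2}{N(\lambda,\mu)} .$$
*The normalized function $\psi_{\nu,u}:=\varphi_v/\langle\!\langle\varphi_v,\varphi_v\rangle\!\rangle^{1/2}$ does not depend on $\ell$.*

*Proof.* Let $|\mathbf j|=\ell+M$, and let $x$ be the increasing vector with spacings $\mathbf j/(\ell+M)$. Counting deletions and using (9), we obtain, uniformly in $\mathbf j$,
$$\langle S_1^Mv,\omega[\mathbf j]\rangle=M!\sum_{|\mathbf i|=\ell}\langle v,\omega[\mathbf i]\rangle\prod_t\binom{j_t}{i_t}=\frac{M!\,M^\ell}{\ell!}\bigl(\langle\varphi_v(x),\omega\rangle+O(1/M)\bigr).$$
Summation over $\mathbf j$ produces a Riemann sum over the simplex $x_1\le\dots\le x_r$. By equivariance, all $r!$ order simplices contribute equally to $\langle\!\langle\varphi_v,\varphi_{v'}\rangle\!\rangle$. Hence
$$\lim_{M\to\infty}\frac{\langle S_1^Mv,S_1^Mv'\rangle}{M!^2\,M^{2\ell+r}}=\frac{\langle\!\langle\varphi_v,\varphi_{v'}\rangle\!\rangle}{r!\,\ell!^2}.$$
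For $u\ne u'$ the left side is zero by Lemma 2.

For $u=u'$, note that $\xi_\lambda\otimes1^M$ is a unit vector of type $(\ell+M,\nu)$. Proposition 3 therefore gives
$$\|S_1^Mv\|^2=M!\prod_{t=0}^{M-1}R_{\lambda,\mu}(\ell+t).$$
For positive integers $m$ we have $\prod_{t<M}(m+t)\sim M!\,M^{m-1}/(m-1)!$. It follows that
$$\|S_1^Mv\|^2\sim\frac{M!^2M^{\ell+|\mu|}}{(\ell+|\mu|)!}\prod_jM^{\lambda_j-\mu_j}\frac{(\ell-\lambda_j+j-1)!}{(\ell-\mu_j+j-1)!}=\frac{M!^2M^{2\ell+r}}{N(\lambda,\mu)} .$$

Finally, deleting any one of $\ell+1$ independent uniform points leaves $\ell$ such points. So $\varphi_{S_1v}=(\ell+1)\varphi_v$, which proves the last assertion. ∎

Note that $\mu\prec(\ell,\nu)$ is equivalent to $\nu\prec\mu$ and $\ell\ge\mu_1$. For $\mu,\mu'\prec\lambda$, $u\in\mathcal U_\mu$ and $u'\in\mathcal U_{\mu'}$, put
$$e_{\lambda,u,u'}(\sigma):=\sqrt{f_\lambda}\,\langle\rho(\sigma)v_{\lambda,u},v_{\lambda,u'}\rangle,\qquad g_{\nu,u,u'}(x,y):=\sqrt{f_\nu}\,\langle\psi_{\nu,u}(x),\psi_{\nu,u'}(y)\rangle,$$
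$$\gamma(\lambda,\mu,\mu'):=\frac{k!^4\,f_\nu}{r!\,f_\lambda\,N(\lambda,\mu)\,N(\lambda,\mu')}.$$
By (4) and Lemma 2, the $e_{\lambda,u,u'}$ with $\lambda\vdash k$ form an orthonormal basis of $L^2(\mathbb S_k,\mathrm{unif})$. The partition $\lambda=(k)$ contributes the constant function 1.

**Theorem 5.** *Let $k\ge2$. The $k!-1$ statistics*
$$T_n^{\lambda,u,u'}:=n^{r/2}\,\gamma(\lambda,\mu,\mu')^{-1/2}\,L_{e_{\lambda,u,u'}}(\Pi_n),\qquad\lambda\vdash k,\ \lambda\ne(k),$$
*are centered, and their covariance matrix tends to the identity as $n\to\infty$. Jointly,*
$$T_n^{\lambda,u,u'}\to_{\rm d}I_r(g_{\nu,u,u'})/\sqrt{r!}.$$
*In particular, for $1\le r<k$ the form $\lim_n n^r\operatorname{cov}(L_e(\Pi_n),L_{e'}(\Pi_n))$ on $\mathcal V_r$ is diagonal in this basis. Its eigenvalues with respect to the Euclidean inner product are the numbers (1), where the triple $(\lambda,\mu,\mu')$ is counted $m_\mu m_{\mu'}$ times.*

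*Proof.* By Propositions 1 and 4, the kernel belonging to $e_{\lambda,u,u'}$ satisfies $h_j=0$ for $j<r$, and
$$\binom kr h_r=\bigl(\gamma(\lambda,\mu,\mu')/r!\bigr)^{1/2}\,g_{\nu,u,u'}.\tag{16}$$
For fixed $r$, the functions $g_{\nu,u,u'}$ are orthonormal by (10) and Proposition 4. So (7) gives the limiting covariances for equal ranks. For ranks $r\ne r'$, the sum in (7) is $O(n^{-\max(r,r')})=o(n^{-(r+r')/2})$. The distributional statement is (8). Finally, each $e_{\lambda,u,u'}$ has squared Euclidean norm $k!$, so the eigenvalues are $\gamma/k!$. ∎

**Remark 6.** If $r=2$ then $f_\nu=1$. The reduced kernel of every matrix element of type $(k-2,2)$ or $(k-2,1,1)$ is then a product of a function of $(x_1,x_2)$ and a function of $(y_1,y_2)$. This is the form found in [1] for particular statistics with $k=4$. For larger $r$ the product is replaced by an inner product in dimension $f_\nu$. ◁

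## 4. Finite samples

We now show that passing from $e$ to $L_e$ changes the partition but preserves the pair $(u,u')$. Fix $u\in\mathcal U_\mu$ and $u'\in\mathcal U_{\mu'}$, and let $\mathcal P=\mathcal P(\mu)\cap\mathcal P(\mu')$. For $\lambda\vdash k$ and $\Lambda\vdash n$ in $\mathcal P$ with $\lambda\subset\Lambda$, put
$$w(\Lambda,\lambda):=\frac{k!}{n!}\binom nk^{-1}\Bigl(\frac{f_\Lambda}{f_\lambda}\,R_\mu(\Lambda/\lambda)\,R_{\mu'}(\Lambda/\lambda)\Bigr)^{1/2}.$$
If $\lambda\not\subset\Lambda$, put $w(\Lambda,\lambda):=0$.

**Theorem 7.** *There are signs $\varepsilon_\lambda$, $\lambda\in\mathcal P$, such that for all $\lambda\in\mathcal P$, $n\ge|\lambda|$ and $\pi\in\mathbb S_n$,*
$$L_{e_{\lambda,u,u'}}(\pi)=\sum_{\Lambda\in\mathcal P,\ \Lambda\vdash n}\varepsilon_\lambda\,\varepsilon_\Lambda\,w(\Lambda,\lambda)\,e_{\Lambda,u,u'}(\pi).\tag{17}$$
*Consequently, basis statistics with different pairs $(u,u')$ are uncorrelated for every $n$. For the same pair and $n\ge|\lambda|,|\lambda'|$,*
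$$E\,L_{e_{\lambda,u,u'}}(\Pi_n)\,L_{e_{\lambda',u,u'}}(\Pi_n)=\varepsilon_\lambda\varepsilon_{\lambda'}\sum_{\Lambda\in\mathcal P,\ \Lambda\vdash n}w(\Lambda,\lambda)\,w(\Lambda,\lambda').\tag{18}$$

*Proof.* Let $v=v_{\lambda,u}$, $v'=v_{\lambda,u'}$ and $M=n-k$. The letter $d$ occurs in neither $v$ nor $v'$. So $S_d^Mv/M!$ is the sum, over all $k$-sets $A$, of $v$ placed on $A$ with the letter $d$ in all other positions. The operator $\rho(\pi)$ maps this term to $\rho(\pi_A)v$ placed on $\pi(A)$. Therefore
$$\langle\rho(\pi)S_d^Mv,S_d^Mv'\rangle=M!^2\sum_{\#A=k}\langle\rho(\pi_A)v,v'\rangle .\tag{19}$$
By (11), the left side equals
$$\sum_\Lambda\beta_u(\Lambda,\lambda)\,\beta_{u'}(\Lambda,\lambda)\,\|J_{\Lambda,\lambda}(\xi_\lambda\otimes d^M)\|^2\,\langle\rho(\pi)v_{\Lambda,u},v_{\Lambda,u'}\rangle,$$
where the sum runs over $\Lambda\in\mathcal P$ with $\Lambda\vdash n$ and $\Lambda\supset\lambda$.

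The squared norm in this sum equals $\|P_\Lambda(v\,d^M)\|^2$, with $v\,d^M\in\mathcal W_n$ the concatenation. By Schur's lemma, the compression of $P_\Lambda$ to $H_\lambda d^M$ is a scalar. The $\mathbb S_n$-module generated by $H_\lambda d^M$ is the orthogonal sum of $\binom nk$ translates of this space, and by Pieri's rule it contains the type $\Lambda$ once. Taking the trace of $P_\Lambda$ on this module shows that the scalar is $f_\Lambda/(\binom nkf_\lambda)$.

Proposition 3 and (19) now give (17), with
$$\varepsilon(\Lambda,\lambda):=\operatorname{sgn}\bigl(\beta_u(\Lambda,\lambda)\beta_{u'}(\Lambda,\lambda)\bigr)$$
in place of $\varepsilon_\lambda\varepsilon_\Lambda$.

It remains to factor this sign. By (11) and (15), $\beta_u(\Lambda,\lambda)$ equals $\beta_u(\Lambda,\Lambda^-)\beta_u(\Lambda^-,\lambda)$ times a constant that does not depend on $u$. Hence $\varepsilon(\Lambda,\lambda)=\varepsilon(\Lambda,\Lambda^-)\,\varepsilon(\Lambda^-,\lambda)$, whichever admissible box is removed. The set $\mathcal P$ is a product of intervals and has a least element $\lambda^0$. So we may take $\varepsilon_\lambda:=\varepsilon(\lambda,\lambda^0)$.

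The remaining assertions follow because the functions $e_{\Lambda,u,u'}$ are orthonormal on $\mathbb S_n$. ∎

**Remark 8.** The indicator of the increasing pattern is $k!^{-1}\sum_{\lambda,u}\sqrt{f_\lambda}\,e_{\lambda,u,u}$. Only pairs with $u=u'$ occur, so by (17) the Fourier transform of its count is diagonal. This is the known case of the symmetrized shuffling operators [3, 11, 15]. ◁

## 5. Efficiencies

The limits in Theorem 5 do not depend on $k$, so longer patterns add new limit variables and retain the old ones. We first show that the resulting system is complete. Let $\mathbb G_r$ be the space of square integrable symmetric functions of $r$ points in the unit square that integrate to zero in each of the $2r$ coordinates.

**Proposition 9.** *For $r\ge1$, the functions $g_{\nu,u,u'}$ with $\nu\vdash r$, $\nu\prec\mu$, $\nu\prec\mu'$, $u\in\mathcal U_\mu$ and $u'\in\mathcal U_{\mu'}$ form an orthonormal basis of $\mathbb G_r$.*

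*Proof.* Only completeness remains to be shown. We begin with the $\psi_{\nu,u}$ in $\mathbb E_\nu$.

Equivariant functions that are polynomial on each order simplex are dense among all equivariant functions. Centering in every variable preserves both properties, so such functions are also dense in $\mathbb E_\nu$. Let $\psi\in\mathbb E_\nu$ be one of them, of degree at most $\ell$, where $\ell\ge\nu_1$.

The monomials in (9) form a basis of the polynomials of degree at most $\ell$. So $v\mapsto\varphi_v$ is injective on each weight space, and $\psi=\varphi_v$ for some $v$ of weight $(\ell,\nu)$. For $2\le a<b$ we have $\varphi_{E_{ab}v}=E_{ab}\psi=0$. For $b\ge2$, the definition of $\varphi$ gives
$$\langle\varphi_{E_{1b}v}(x_1,\dots,x_{r-1}),\omega\rangle=(\ell+1)\int_0^1\langle\psi(x_1,\dots,x_r),\omega b\rangle\,dx_r=0 .$$
Hence $v\in H_{(\ell,\nu)}$, and $\psi$ is a linear combination of the $\psi_{\nu,u}$.

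Now let $g\in\mathbb G_r$ be orthogonal to all $g_{\nu,u,u'}$. By the first part it is orthogonal to $\langle\psi(x),\psi'(y)\rangle$ for all $\psi,\psi'\in\mathbb E_\nu$.

Let $\phi,\phi'\in L^2([0,1]^r)$ integrate to zero in each variable. For $z\in H'_\nu$, the function $\psi_{\phi,z}(x)=\sum_\alpha\phi(x\circ\alpha)\rho(\alpha)z$ belongs to $\mathbb E_\nu$. With $z$ running through an orthonormal basis of $H'_\nu$, the character of the regular representation gives
$$\sum_{\nu\vdash r}f_\nu\sum_z\langle\psi_{\phi,z}(x),\psi_{\phi',z}(y)\rangle=r!\sum_{\alpha\in\mathbb S_r}\phi(x\circ\alpha)\,\phi'(y\circ\alpha).$$
As $g$ is symmetric, it is orthogonal to all $\phi\otimes\phi'$. Thus $g=0$. ∎

Consider the copula densities $1+n^{-1/2}q$, where $q$ is bounded and integrates to zero in each variable. Write $E_n$ for the expectation under this alternative. The *deflection* of a statistic $T$ is
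$$\delta_n(T)=\frac{(E_nT-ET)^2}{\operatorname{var}T},$$
with the variance taken under independence. By the Cauchy–Schwarz inequality, every statistic of the sample satisfies
$$\delta_n(T)\le(1+\|q\|^2/n)^n-1\le\exp(\|q\|^2)-1 .$$

**Theorem 10.** *For $k\ge2$, the maximal deflection of a non-constant linear pattern statistic of degree $k$ converges, as $n\to\infty$, to*
$$\Delta_k(q)=\sum\frac1{r!}\langle g_{\nu,u,u'},q^{\otimes r}\rangle^2 .$$
*The sum extends over all $r\ge1$ and all indices in Proposition 9 with $r+\max(\mu_1,\mu_1')\le k$. As $k\to\infty$, $\Delta_k(q)$ increases to the general upper bound $\exp(\|q\|^2)-1$.*

*Proof.* Expanding the product of the densities gives
$$E_nL_e(\Pi_n)=\sum_j\binom kjn^{-j/2}\langle h_j,q^{\otimes j}\rangle .$$
By (16), $E_nT_n^{\lambda,u,u'}\to\langle g_{\nu,u,u'},q^{\otimes r}\rangle/\sqrt{r!}$. Let $\mathbf m_n$ be the vector of these means, and let $\Sigma_n$ be the null covariance matrix. The maximal deflection is $\mathbf m_n^\top\Sigma_n^{-1}\mathbf m_n$, and $\Sigma_n$ tends to the identity by Theorem 5.

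Since $q^{\otimes r}\in\mathbb G_r$, Proposition 9 and Parseval's identity show that $\Delta_k(q)\uparrow\sum_{r\ge1}\|q\|^{2r}/r!$. ∎

## 6. Examples and extensions

For $|\mu|\le4$, the recursion (3) gives $m_\mu=1$ for
$$\mu=\emptyset,\ (1,1),\ (2,1),\ (3,1),\ (2,2),\ (2,1,1),\ (1,1,1,1),$$
and $m_\mu=0$ otherwise. Table 1 lists the resulting spectral data. Each eigenvalue is the entry in the third column divided by a product of two entries, not necessarily distinct, from the fourth.

| $\lambda$ | $r$ | $k!^3f_\nu/(r!f_\lambda)$ | $N(\lambda,\mu)$ |
|---|---|---|---|
| $(1,1)$ | 1 | 8 | 6 |
| $(2,1)$ | 1 | 108 | 24, 120 |
| $(1,1,1)$ | 2 | 108 | 18 |
| $(3,1)$ | 1 | 4608 | 240, 720, 5040 |
| $(2,2)$ | 2 | 3456 | 240, 720 |
| $(2,1,1)$ | 2 | 2304 | 96, 480, 720 |
| $(1,1,1,1)$ | 3 | 2304 | 120 |

*Table 1. Spectral data for $k\le4$.*

Two known variances provide a check on the formulas.

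**Example 11.** (a) Kendall's tau corresponds to $\lambda=\mu=\mu'=(1,1)$, with $R_{\lambda,\mu}(z)=z+3$. The partitions in (18) are $(n-1,1)$ and $(n-2,1,1)$, and the values of $R_\mu$ are $(n+1)!/6$ and $n!/6$. The variance is
$$\frac19\binom n2^{-2}\Bigl((n-1)(n+1)^2+\binom{n-1}2\Bigr)=\frac{2(2n+5)}{9n(n-1)} .$$

(b) For $\lambda=(2,2)$ and $\mu=\mu'=(2,1)$, the vector $v_{\lambda,u}$ is proportional to
$$2(1122+2211)-(1212+2121)-(1221+2112).$$
Then $\frac{\sqrt2}3L_{e_{\lambda,u,u}}$ is the Bergsma–Dassios statistic, called $T^B$ in [1]. Here $R_{\lambda,\mu}(z)=(z+4)(z+1)/z$. The partitions in (18) are $(n-2,2)$ and $(n-3,2,1)$, and the values of $R_\mu$ are $(n-2)(n+1)!/240$ and $(n-3)\,n!/240$. The variance is
$$\frac8{75}\,\frac{3n^2+5n-18}{n(n-1)(n-2)(n-3)},$$
as in [12]. After multiplication by $n^2$ it tends to $8/25$, the variance of the limit $Z_B$ in [1]. ◁

The one-coordinate result, Proposition 4, also applies to rank statistics for any number of samples. For two samples the spectrum was found in [6].

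Let independent samples of sizes $n_1,\dots,n_t$ come from one continuous distribution, where $n=\sum_a n_a$ and $n_a/n\to p_a>0$. Split $[k]$ into blocks of sizes $k_1,\dots,k_t$. Consider rank kernels that take the arguments in block $a$ from sample $a$ and are symmetric within each block. By (4), they are spanned by the kernels $\langle F_v(x),z\rangle$. Here $F_v$ is as in the proof of Proposition 1, $v=v_{\lambda,u}$, and $z\in H_\lambda$ is fixed by all permutations within the blocks. Let $U_n^{v,z}$ be the associated multi-sample $U$-statistic.

For $A\subset[k]$, let $r_a$ be the number of elements of $A$ in block $a$. Let $\Gamma_A$ be the projection onto the vectors in $H_\lambda$ that are fixed by all permutations of $[k]\setminus A$. Put
$$B_\lambda:=\sum_{\#A=r}\ \prod_a\frac{k_a!}{(k_a-r_a)!\,p_a^{r_a}}\ \Gamma_A .$$

**Corollary 12.** *For $v=v_{\lambda,u}$ with $u\in\mathcal U_\mu$, and $v'=v_{\lambda',u'}$ with $\lambda'\vdash k$ and $r'=k-\lambda_1'$,*
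$$\lim_{n\to\infty}n^{(r+r')/2}\,E\,U_n^{v,z}U_n^{v',z'}=\delta_{\lambda\lambda'}\,\delta_{uu'}\,\frac{k!\,\lambda_1!}{f_\lambda\,N(\lambda,\mu)}\,\langle B_\lambda z,z'\rangle .$$

*Proof.* Let $h_A$ be the conditional expectation of the kernel given the arguments in $A$. The expectation in the statement is a sum of the terms $E\,h_Ah_A'$. Each is weighted by the probability that a random subsample shares exactly the arguments $A$ with a fixed one. This probability is asymptotic to $\prod_a k_a!/((k_a-r_a)!\,n_a^{r_a})$.

By the proof of Proposition 1, $h_A=0$ if $\#A<r$, which settles the case $r\ne r'$. Let $\#A=r=r'$, and average over the permutations of $A$. By (4), $E\,h_Ah'_A$ vanishes for $\lambda\ne\lambda'$, and for $\lambda=\lambda'$ it equals
$$\frac{\langle\Gamma_Az,z'\rangle}{f_\nu}\int\langle F_{v,r},F_{v',r}\rangle\,dx=\binom kr\frac{\langle\Gamma_Az,z'\rangle}{f_\lambda}\,\langle\!\langle\varphi_v,\varphi_{v'}\rangle\!\rangle .$$
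Proposition 4 completes the proof. ∎

The same vectors $v_{\lambda,u}$ thus give asymptotically uncorrelated blocks for any number of samples. The sample proportions enter only through the matrix $B_\lambda$, which we have not diagonalized in general.
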